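# Sharp thresholds for nodal bubble towers at a Hardy singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study towers of $k$ alternating bubbles centred at the pole for $-\Delta u-\mu|x|^{-2}u=|u|^{2^*-2-\varepsilon}u$ in an arbitrary smooth bounded domain. Bartsch and Guo obtained such towers for $N\ge7$ and $\mu=\mu_0\varepsilon$. We treat every $N\ge3$ and determine both ends of the range of positive $\mu$ in which they exist. The lower end is $\mu\sim\Lambda_k\varepsilon^{(N+2k-3)/(N-2)}$, with an explicit sharp constant $\Lambda_k$. The upper end is given by $\frac{(N-2)^2}{4}-\mu\gg\varepsilon^2$. We also treat nonresonant negative $\mu$, compute the blow-up rates, prove uniqueness when $\mu$ stays away from $0$, and find two towers at the lower threshold scale.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain containing $0$. Put
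$$a=\frac{N-2}{2},\qquad p=\frac{N+2}{N-2},\qquad C_0=(N(N-2))^{a/2}.$$
For $\mu<a^2$ and small $\varepsilon>0$ we consider
$$-\Delta u-\mu\frac{u}{|x|^2}=|u|^{p-1-\varepsilon}u,\qquad u\in H^1_0(\Omega).\tag{1.1}$$

### Known results

For $\mu=0$, least energy solutions concentrate at a critical point of the Robin function (Han [10], Rey [14]). Nodal towers were constructed by Pistoia and Weth [13] in symmetric domains and by Musso and Pistoia [11] in general domains. In a ball, Grossi, Saldaña and Tavares [9] found sharp rates for radial nodal solutions when $\mu=0$, and Cao and Peng [4] studied positive solutions with a Hardy term.

For $\mu\neq0$ in a general domain, the best result on towers for (1.1) that we know is that of Bartsch and Guo [1]. It gives towers of any height centred at the origin when **$N\ge7$ and $\mu=\mu_0\varepsilon$**, with $\mu_0>0$ fixed.

Esposito, Ghoussoub, Pistoia and Vaira [6] studied a different problem, the critical equation with a linear perturbation $\varepsilon u$. They constructed towers for fixed $\mu<a^2-4$. In general domains they exclude the resonant values
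$$\gamma_j=a^2\Big(1-\frac{j(j+N-2)}{N-1}\Big),\qquad j\ge1.$$
Note that $\gamma_1=0$ and $\gamma_j<0$ for $j\geq 2$.

### Towers

Set $\kappa=\sqrt{1-\mu/a^2}$ and $\|u\|_\mu^2=\int_{\mathbb R^N}(|\nabla u|^2-\mu|x|^{-2}u^2)$. For $\delta>0$ and $\zeta\in\mathbb R^N$ let
$$V^\mu_{\delta,\zeta}(x)=\frac{C_0\kappa^a}{|x|^{a}}\left[(1+|\zeta|^2)\Big(\frac{\delta}{|x|}\Big)^{\kappa}+\Big(\frac{|x|}{\delta}\Big)^{\kappa}-2\zeta\cdot\frac{x}{|x|}\right]^{-a}.$$
Then $V^\mu_{\delta,0}$ is Terracini's bubble [15], and $V^0_{\delta,\zeta}=U_{\delta,\delta\zeta}$, where $U_{\delta,\xi}=C_0\delta^a(\delta^2+|x-\xi|^2)^{-a}$.

Throughout, $k\ge1$ is fixed, $\sigma_i=(-1)^{i-1}$, and we are given arbitrary sequences
$$\varepsilon_n\to0^+,\qquad \mu_n<a^2,\qquad \mu_n\to\mu_\infty\in(-\infty,a^2].$$
We usually omit the index $n$.

**Definition.** A *$k$-tower* is a sequence of solutions $u_n$ of (1.1), defined for large $n$ and extended by zero, such that
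$$\Big\|u-\sum_{i=1}^k\sigma_iV^{\mu}_{\delta_i,\zeta_i}\Big\|_\mu=o\big(\|V^\mu_{1,0}\|_\mu\big).$$
Here $\delta_1^\kappa\to0$, $(\delta_{i+1}/\delta_i)^\kappa\to0$, the $\zeta_i$ are bounded, and $\zeta_i=0$ unless $\mu_\infty=0$.

The norm $\|V^\mu_{\delta,\zeta}-U_{\delta,\delta\zeta}\|_0$ is independent of $\delta$ and tends to $0$ with $\mu$. So for $\mu_\infty=0$ the definition says that $u=\sum\sigma_iU_{\delta_i,\xi_i}+o(1)$ in $D^{1,2}(\mathbb R^N)$ with $|\xi_i|=O(\delta_i)$, as in [1]. Our $k$ is the number $k+1$ of [1].

### Constants

Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Green function of $\Omega$, and $R(x)=H(x,x)$ its Robin function. Let $H_\mu$ solve $-\Delta H_\mu=\mu|x|^{-2}H_\mu$ in $\Omega\setminus\{0\}$, with $H_\mu=|x|^{-a(1+\kappa)}$ on $\partial\Omega$ and $|x|^aH_\mu$ bounded. Put
$$\mathcal R(\mu)=\lim_{x\to0}|x|^{a(1-\kappa)}H_\mu(x),\qquad \mathcal R(a^2)=1,\qquad \mathcal R=\mathcal R(\mu_\infty).$$
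The limit exists and is positive (Section 2), and $\mathcal R(0)=R(0)$. Up to sign it is the interior mass of Ghoussoub and Robert [7].

Write $\langle\cdot\rangle$ for the average over $\theta\in S=S^{N-1}$, and define
$$F(\zeta)=\int_0^\infty r^{N-4}\big\langle\theta\,(1+|r\theta-\zeta|^2)^{2-N}\big\rangle\,dr .$$
The average is $O(r)$ as $r\to0$, so $F$ is well defined and continuous. By symmetry, $F(0)=0$ and $F(\zeta)=f(|\zeta|)\zeta/|\zeta|$. Reflection in $\zeta^\perp$ shows that $f>0$ on $(0,\infty)$. Integrating by parts with $x|x|^{-4}=-\frac12\nabla|x|^{-2}$ gives
$$|F(\zeta)|\le C\int_{\mathbb R^N}|x|^{-2}(1+|x-\zeta|)^{-N}dx=O(|\zeta|^{-2}\log|\zeta|).$$
Thus $\tau f(\tau)\to0$ as $\tau\to\infty$, and $f$ attains its maximum $f_*=f(\tau_*)$ at some $\tau_*>0$. Finally set
$$b=\frac{(N-2)\Gamma(N/2)^2}{4\Gamma(N)},\qquad \alpha_k=1+\frac{2k-1}{N-2},$$
$$E_k=akb\left(\frac{k!\,(k-1)!\,b^{2k-1}}{R(0)}\right)^{\frac1{N-2}}\nabla\log R(0),\qquad \Lambda_k=\frac{|E_k|}{f_*}.$$

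### Results

**Theorem 1 (necessary conditions).** Every $k$-tower has the following properties.

1. $(a^2-\mu)/\varepsilon^2\to\infty$.
2. The scales satisfy
$$\mathcal R\,\delta_1^{2a\kappa}\sim kb\,\frac\varepsilon\kappa,\qquad (1+|\zeta_i|^2)^{-a}\Big(\frac{\delta_{i+1}}{\delta_i}\Big)^{a\kappa}\sim(k-i)b\,\frac\varepsilon\kappa\quad(1\le i<k).$$
3. $\liminf|\mu|/\varepsilon^{\alpha_k}\ge\Lambda_k$. If $|\mu|/\varepsilon^{\alpha_k}\to\infty$, then $\zeta_k\to0$.
4. For large $n$, $u_n$ has exactly $k$ nodal domains in $\Omega\setminus\{0\}$.

**Theorem 2 (existence, uniqueness, multiplicity).** Suppose that $\mu_\infty\ne\gamma_j$ for all $j\ge2$, which is automatic if $\mu_\infty\ge0$. If
$$\frac{a^2-\mu}{\varepsilon^2}\to\infty\qquad\text{and}\qquad\liminf\frac{|\mu|}{\varepsilon^{\alpha_k}}>\Lambda_k,\tag{1.2}$$
then a $k$-tower exists. Moreover:

1. If $\mu_\infty\neq0$, any two $k$-towers coincide for large $n$.
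2. If $\nabla R(0)\ne0$ and $\mu=O(\varepsilon^{\alpha_k})$, there are two $k$-towers that are distinct for all large $n$.

In particular, for every $N\ge3$ and every $\Omega$, towers exist for each fixed $\mu\in(0,a^2)$. They also exist for $\mu=\mu_0\varepsilon^\alpha$ whenever $\mu_0\neq0$ and $0<\alpha<\alpha_k$. The case $\alpha=1$, $\mu_0>0$, $N\ge7$, combined with parts 2 and 3 of Theorem 1, is the main theorem of [1].

If $\nabla R(0)\ne0$, there is no $k$-tower for $\alpha>\alpha_k$. For $\alpha=\alpha_k$ there is none if $|\mu_0|<\Lambda_k$, and there are at least two if $|\mu_0|>\Lambda_k$.

We do not decide existence when $\liminf|\mu|/\varepsilon^{\alpha_k}=\Lambda_k$, or at the negative resonances. The nonexistence statements concern towers as defined above, with $|\xi_i|=O(\delta_i)$.

**Method.** We use Emden–Fowler variables, as del Pino, Dolbeault and Musso [5] did for radial towers. We remove the Lagrange multipliers by local Pohozaev identities, an idea used by Peng, Wang and Yan [12]. No result of [1] is used. In [1] the innermost bubble is pinned at $0$. As $\mu\to0$ its translations become approximate zero modes, so we include them as parameters. The forces acting on them can be much smaller than $\varepsilon$. An exact identity for the total force captures these forces and produces the lower threshold.

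## 2. Linear analysis on the cylinder

Put $x=e^{-s/\kappa}\theta$ and $u(x)=\kappa^a|x|^{-a}v(s,\theta)$. Then $\Omega\setminus\{0\}$ becomes a domain $D\subset\mathcal C=\mathbb R\times S$ with
$$\{s>c_\Omega\kappa\}\subset D\subset\{s>-c_\Omega\kappa\}.$$
Set $\eta=\varepsilon/\kappa$, $q=p+1-\varepsilon$ and $\kappa_\infty=\lim\kappa$. Equation (1.1) becomes $Lv=\mathcal N(v)$, where
$$L=-\partial_s^2-\kappa^{-2}\Delta_\theta+a^2,\qquad \mathcal N(v)=K(s)|v|^{q-2}v,\qquad K(s)=\kappa^{-a\varepsilon}e^{-a\eta s}.$$
With $\nabla_\kappa=(\partial_s,\kappa^{-1}\nabla_\theta)$ we have
$$\|u\|_\mu^2=|S|\kappa^{N-1}Q(v),\qquad Q(v)=\int\langle|\nabla_\kappa v|^2+a^2v^2\rangle\,ds.$$
The bubble $V^\mu_{\delta_i,\zeta_i}$ becomes $w_{\zeta_i}(s-s_i,\theta)$, where $\delta_i=e^{-s_i/\kappa}$ and
$$w_\zeta(s,\theta)=C_0\big((1+|\zeta|^2)e^s+e^{-s}-2\zeta\cdot\theta\big)^{-a}.$$

A *configuration* is a sequence of parameters $(s_i,\zeta_i)_{i=1}^k$ such that $s_1\to\infty$, $\ell_i:=s_{i+1}-s_i\to\infty$, the $\zeta_i$ are bounded, and $\zeta_i=0$ unless $\kappa_\infty=1$. Given a configuration, put
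$$\Sigma=\sum_i\sigma_iw_{\zeta_i}(s-s_i,\theta),\qquad d(s)=\min_i|s-s_i|,\qquad [g]_\gamma=\sup_De^{\gamma d}|g|.$$
Fix a constant $m_0>c_\Omega\sup_n\kappa+2$. Let $m_i=(s_i+s_{i+1})/2$ for $1\le i<k$, and $m_k=\infty$.

A sequence $\phi$ has *local limits* $\phi_i$ if $\phi(s_i+\cdot,\cdot)\to\phi_i$ locally uniformly for each $i$. We write $\bar\phi=\langle\phi\rangle$ and $\phi^\perp=\phi-\bar\phi$.

To prove an asymptotic statement we may pass to subsequences. We therefore assume that the $\zeta_i$ converge, and write $w_i=\lim w_{\zeta_i}$. Since configurations are arbitrary, the estimates are uniform on the compact parameter sets of Section 5.

For $c>0$, the operator $-\partial_s^2-\kappa^{-2}\Delta_\theta+c^2$ satisfies the maximum principle for bounded functions on any open subset of $\mathcal C$, as one sees by subtracting a small multiple of $\cosh cs$. For bounded $g$, let $L^{-1}g$ be the unique bounded solution of $L\phi=g$ in $D$ with $\phi=0$ on $\partial D$. It exists by exhaustion. Comparison with $\frac1{2a}\int e^{-a|s-s'|}e^{-(a+1)d(s')}ds'$ gives
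$$[L^{-1}g]_a\le C[g]_{a+1}.\tag{2.1}$$
Splitting $D$ into $\{d\le T\}$ and $\{d>T\}$ shows:
$$\text{if }[g]_{a+3/2}\le C\text{ and all local limits of }g\text{ are }0,\text{ then }[g]_{a+1}\to0.\tag{2.2}$$

**Lemma 3.** (a) On any slab $I\times S$, the function $z=\langle(\phi^\perp)^2\rangle^{1/2}$ satisfies weakly
$$-z''+\big(a^2+(N-1)\kappa^{-2}\big)z\le\langle(L\phi)^2\rangle^{1/2}.$$

(b) Suppose $\langle\phi^2\rangle^{1/2}+|L\phi|\le1$ on $(-2,2)\times S$. Then $\phi$ and $\nabla_\kappa\phi$ are uniformly bounded on $[-1,1]\times S$ and converge uniformly there along a subsequence. If $\kappa_\infty=0$, then $\phi^\perp$ and $\nabla_\kappa\phi^\perp$ tend to $0$ there.

*Proof.* (a) Let $z_\tau=(z^2+\tau)^{1/2}$. The Cauchy–Schwarz inequality and the Poincaré inequality on $S$ give
$$z_\tau z_\tau''\ge\langle\phi^\perp\phi^\perp_{ss}\rangle\ge\big(a^2+(N-1)\kappa^{-2}\big)z^2-z\langle(L\phi)^2\rangle^{1/2}.$$
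Divide by $z_\tau$ and let $\tau\to0$.

(b) For $\kappa_\infty>0$ this is interior elliptic regularity. Let $\kappa_\infty=0$. Both $\bar\phi$ and $\bar\phi''$ are bounded, which settles the radial part. By (a) and comparison, $z\le C\kappa^2$ for $|s|\le3/2$. In the variable $t=s/\kappa$ we have $\Delta_{t,\theta}\phi^\perp=O(\kappa^2)$. Interior estimates on unit $t$-intervals give $|\phi^\perp|+|\nabla_{t,\theta}\phi^\perp|\le C\kappa^2$. Hence $|\nabla_\kappa\phi^\perp|\le C\kappa$. ∎

If $\kappa_\infty>0$, let $L_\infty$ be $L$ with $\kappa=\kappa_\infty$. If $\kappa_\infty=0$, let $L_\infty=-\partial_s^2+a^2$, acting on functions of $s$ alone. In that case limits are independent of $\theta$ by Lemma 3, and we pass to the limit in an equation after averaging it. In all cases $L_\infty w_i=w_i^p$.

Let $Z^0_\zeta=\partial_sw_\zeta$, and let $Z^j_\zeta=e^{-as}(\partial_{x_j}U_{1,\zeta})(e^{-s}\theta)$ for $1\le j\le N$. Put $J=\{0,\dots,N\}$ if $\kappa_\infty=1$, and $J=\{0\}$ otherwise. These functions are analytic and linearly independent. The following nondegeneracy property is well known.

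**Lemma 4.** Suppose $\mu_\infty\ne\gamma_j$ for $j\ge2$, and $\zeta=0$ unless $\kappa_\infty=1$. The solutions of $L_\infty\phi=pw_\zeta^{p-1}\phi$ with $|\phi|\le Ce^{-a|s|}$ are the linear combinations of the $Z^j_\zeta$, $j\in J$.

*Proof.* For $\kappa_\infty=1$, the function $|x|^{-a}\phi$ lies in $D^{1,2}(\mathbb R^N)$. The kernel of $-\Delta-pU_{1,\zeta}^{p-1}$ in that space is generated by translations and dilations [2].

Otherwise $\zeta=0$ and $pw_0^{p-1}=(a+1)(a+2)\cosh^{-2}s$. The first two eigenvalues of $-\partial_s^2-pw_0^{p-1}$ are $-(a+1)^2$ and $-a^2$, with eigenfunctions $\cosh^{-a-1}s$ and $w_0'$. So $\bar\phi$ is a multiple of $w_0'$. A nonzero spherical harmonic component of degree $j\ge1$ would require $a^2+\kappa_\infty^{-2}j(j+N-2)=(a+1)^2$. This means $\mu_\infty=\gamma_j$. ∎

For $\kappa_\infty>0$, let $\mathcal H=|x|^aH_{\mu_\infty}$. It is the bounded solution of $L_\infty\mathcal H=0$ with boundary values $e^{as}$. For large $s$ its mean is a multiple of $e^{-as}$, and $\mathcal H^\perp$ decays faster by Lemma 3. The maximum principle gives $\mathcal H\ge ce^{-as}$ with $c>0$. Hence $e^{as}\mathcal H\to\mathcal R>0$. Put $\mathcal G=e^{as}-\mathcal H$. For $\kappa_\infty=0$ put $\mathcal G=e^{as}-e^{-as}$.

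Define
$$A_\phi=\frac{e^{as}}{2a}(a\bar\phi-\bar\phi'),\qquad B_\phi=\frac{e^{-as}}{2a}(a\bar\phi+\bar\phi'),$$
$$\mathcal B[\phi,\psi]=\tfrac12\big\langle\phi_s\psi_s-\kappa^{-2}\nabla_\theta\phi\cdot\nabla_\theta\psi-a^2\phi\psi\big\rangle.$$
Then $\bar\phi=A_\phi e^{-as}+B_\phi e^{as}$, and
$$\mathcal B[\phi,\psi]=-a^2(A_\phi B_\psi+A_\psi B_\phi)+\mathcal B[\phi^\perp,\psi^\perp].\tag{2.3}$$
Fix $\beta\in(a,a+\frac34]$ with $\beta^2<a^2+(N-1)\kappa_\infty^{-2}$. When $\kappa_\infty\le1$ we take $\beta=a+\frac34$, which is allowed because $a^2+N-1=(a+1)^2$.

Call a sequence $\phi$ *tame* if it has local limits $\phi_i$ and $\phi=L^{-1}g$ with $[g]_{a+3/2}\le C$.

**Lemma 5.** Let $\phi,\psi$ be tame. The limits $\phi_i^+=A_{\phi_i}(+\infty)$ and $\phi_i^-=B_{\phi_i}(-\infty)$ exist, and
$$|\phi|+|\nabla_\kappa\phi|\le Ce^{-ad}\ \ (s\ge m_0),\qquad|\phi^\perp|+|\nabla_\kappa\phi^\perp|\le Ce^{-\beta d}\ \ (s\ge s_1),\tag{2.4}$$
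$$e^{-as_i}A_\phi(m_i)\to\phi_i^+\ \ (i<k),\qquad e^{as_i}B_\phi(m_{i-1})\to\phi_i^-\ \ (i\le k).\tag{2.5}$$
Near $s=m_0$ we have $e^{as_1}\phi\to\phi_1^-\mathcal G$, together with its $\nabla_\kappa$ derivatives. Finally,
$$\begin{aligned}\mathcal B[\phi,\psi](m_0)&=2a^2\mathcal Re^{-2as_1}\big(\phi_1^-\psi_1^-+o(1)\big),\\ \mathcal B[\phi,\psi](m_i)&=-a^2e^{-a\ell_i}\big(\phi_i^+\psi_{i+1}^-+\psi_i^+\phi_{i+1}^-+o(1)\big)\qquad(1\le i<k).\end{aligned}\tag{2.6}$$

*Proof.* The first bound in (2.4) follows from (2.1) and Lemma 3(b). A large multiple of $\sum_ie^{-\beta|s-s_i|}$ is a supersolution for the inequality of Lemma 3(a) on $(s_1-2,\infty)$, and it dominates $z$ at $s_1-2$. So $z\le Ce^{-\beta d}$ there. Lemma 3(b), applied to $\phi^\perp$, gives the second bound.

We have $A_\phi'=e^{as}\bar g/(2a)$ and $B_\phi'=-e^{-as}\bar g/(2a)$. Hence
$$e^{-as_i}|A_\phi(m_i)-A_\phi(s_i+T)|\le Ce^{-T},\qquad e^{as_i}|B_\phi(m_{i-1})-B_\phi(s_i-T)|\le Ce^{-T}.$$
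The same derivative bounds show that $\phi_i^\pm$ exist. Letting $n\to\infty$ and then $T\to\infty$ gives (2.5).

Let $\hat\phi=e^{as_1}\phi$. Then $|\hat\phi|\le Ce^{as}$, and $L\hat\phi\to0$ uniformly for bounded $s$. Any limit $\hat\phi_\infty$ solves $L_\infty\hat\phi_\infty=0$. By (2.5), its mean for $s\ge m_0$ is $\phi_1^-e^{as}$ plus a multiple of $e^{-as}$.

If $\kappa_\infty>0$, boundary estimates in the fixed domain $\Omega$ show that $\hat\phi_\infty$ vanishes on the boundary. Its nonradial part is $O(e^{as})$, so it decays by Lemma 3. Thus $\hat\phi_\infty-\phi_1^-\mathcal G$ is bounded, and it vanishes by the maximum principle.

If $\kappa_\infty=0$, comparison on $D\cap\{s<m_0\}$ gives $|\hat\phi|\le C(1-e^{-s-c_\Omega\kappa})$. Hence $\hat\phi_\infty(0^+)=0$, and again $\hat\phi_\infty=\phi_1^-\mathcal G$.

The function $\mathcal B[\mathcal G,\mathcal G]$, formed with $\kappa_\infty$, is constant for $s\ge m_0$. Letting $s\to\infty$ in (2.3) shows that it equals $2a^2\mathcal R$. This gives the first line of (2.6). The second follows from (2.3)–(2.5), since the nonradial term is $O(e^{-\beta\ell_i})$. ∎

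## 3. Approximate towers

An *approximate tower* consists of a configuration with $\eta s_k\to0$ and functions $v,\rho$ such that
$$Lv=\mathcal N(v)+\rho\ \text{ in }D,\qquad v=0\ \text{ on }\partial D,\qquad[v]_a\le C.$$
We also require that $v$ has local limits $\sigma_iw_i$, and that $\rho$ is smooth, is supported in $\{d\le1\}$, and tends to $0$ uniformly.

If $\eta s_k\to0$, then $\kappa\ge\varepsilon$ for large $n$, so $\kappa^{-a\varepsilon}\to1$. Thus $K$ is bounded on $D$ and has local limits $1$. Also $(q-2)a=2-a\varepsilon\ge\frac32$ for large $n$. It follows that every approximate tower is tame, with
$$v_i^+=\sigma_iC_0\lim(1+|\zeta_i|^2)^{-a},\qquad v_i^-=\sigma_iC_0.\tag{3.1}$$

**Proposition 6.** The $k$-towers are exactly the approximate towers with $\rho=0$. They have exactly $k$ nodal domains for large $n$.

*Proof.* Let $v$ be an approximate tower with $\rho=0$. By (2.4), $u\in H^1_0(\Omega)$. It solves (1.1) because $C_c^\infty(\Omega\setminus\{0\})$ is dense in $H_0^1(\Omega)$. Moreover,
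$$Q(v-\Sigma)=\int\langle vLv-2vL\Sigma+\Sigma L\Sigma\rangle\,ds\to0,$$
since the integrand is $O(e^{-2ad})$ and has local limits $0$. So $u$ is a $k$-tower.

Conversely, let $u$ be a $k$-tower, so that $Q(v-\Sigma)\to0$.

*Step 1: a uniform bound.* Put $\tilde v(t,\theta)=\kappa^av(\kappa t,\theta)=|x|^au$, and define $\tilde\Sigma$ in the same way. Then $\tilde\Sigma$ is bounded and
$$\|\tilde v-\tilde\Sigma\|_{H^1(\mathcal C)}^2\le C\kappa^{N-3}Q(v-\Sigma)\to0.$$
By Kato's inequality, $-\Delta_{t,\theta}|\tilde v|\le h|\tilde v|$ on $\mathcal C$, where
$$h=|x|^2|u|^{q-2}\le C+C|\tilde v-\tilde\Sigma|^{p-1}.$$
The last term tends to $0$ in $L^{N/2}(\mathcal C)$. The Brezis–Kato argument [3], which tests with a truncated power of $|\tilde v|$ and absorbs this small term, bounds $\tilde v$ in $L^r$ on unit slabs for some $r>p+1$. The bound is uniform in $n$ and in the slab. So $h$ is uniformly bounded in $L^{r/(p-1)}$ on unit slabs, and $r/(p-1)>N/2$.

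Moser's local estimate for subsolutions (see [8, Chapter 8]) now gives
$$|\tilde v(t,\theta)|\le C\|\tilde v\|_{L^2((t-1,t+1)\times S)}.$$
Since $\sup_s\langle\phi^2\rangle\le CQ(\phi)$, we obtain
$$|v(s,\theta)|\le C\sup_{|s'-s|\le\kappa}\langle v^2\rangle^{1/2}(s')\le Ce^{-ad(s)}+o(1)\tag{3.2}$$
uniformly.

*Step 2: $\eta s_k\to0$.* For $s\ge1$ we have $\log K=a\varepsilon(\log\frac1\kappa-\frac s\kappa)\le0$. By (3.2) and Lemma 3(b), $v$ has local limits, and they must be $\sigma_iw_i$. The bounded monotone functions $K(s_k+\cdot)$ converge pointwise along a subsequence to some $K_\infty$. The averaged limit equation gives $K_\infty\langle w_k^p\rangle=\langle w_k^p\rangle$, so $K_\infty=1$.

Therefore $e^{-a\eta}=K(s_k+1)/K(s_k)\to1$. Hence $\eta\to0$ and $\kappa^{-a\varepsilon}\to1$. Now $K(s_k)\to1$ gives $\eta s_k\to0$.

*Step 3: decay.* Fix $a'\in((a+1)/p,a)$. By (3.2), there is $T$ such that $K|v|^{q-2}\le a^2-a'^2$ on $\{d\ge T\}$ for large $n$. On that set $|v|$ is a subsolution of $-\partial_s^2-\kappa^{-2}\Delta_\theta+a'^2$. Comparison with $C\sum_ie^{-a'|s-s_i|}$ gives $[v]_{a'}\le C$. Hence $[\mathcal N(v)]_{a+1}\le C$, and (2.1) gives $[v]_a\le C$.

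The same maximum principle shows that every nodal domain meets $\{d\le T\}$. On the slab $|s-s_i|\le T$ the function $v$ has sign $\sigma_i$, and each such slab disconnects $\mathcal C$. So there are exactly $k$ nodal domains. ∎

Fix a nonzero $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$. Let $Y_{ij}=(\chi Z^j_{\zeta_i})(s-s_i,\theta)$ for $1\le i\le k$ and $j\in J$.

**Proposition 7.** Suppose $\mu_\infty\ne\gamma_j$ for $j\ge2$. Every configuration with $\eta s_k\to0$ carries, for large $n$, an approximate tower with $\rho=\sum c_{ij}Y_{ij}$. For fixed large $n$, it depends continuously on the parameters $(s_i,\zeta_i)$.

*Proof.* Let
$$v^0=L^{-1}\sum_i\sigma_iw_{\zeta_i}^p(s-s_i,\theta).$$
Then $[v^0]_a\le C$. The local limits of $v^0$ are bounded solutions of $L_\infty\phi=\sigma_iw_i^p$, so they equal $\sigma_iw_i$. By (2.2), the error $e=\mathcal N(v^0)-Lv^0$ satisfies $[e]_{a+1}\to0$. The potential $h=\mathcal N'(v^0)$ satisfies $|h|\le Ce^{-3d/2}$ and has local limits $pw_i^{p-1}$.

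Let $X=\{\phi\in C(\overline D):[\phi]_a<\infty\}$. For $\phi\in X$ and $c=(c_{ij})$ consider
$$\phi=L^{-1}\Big(h\phi+g+\sum c_{ij}Y_{ij}\Big),\qquad\int\langle\phi Y_{ij}\rangle\,ds=0\quad\text{for all }i,j.\tag{3.3}$$
We claim that, for large $n$,
$$[\phi]_a+|c|\le C[g]_{a+1}.\tag{3.4}$$
If not, there is a subsequence with $[\phi]_a+|c|=1$ and $[g]_{a+1}\to0$. By Lemma 3 we obtain local limits with $|\phi_i|\le e^{-a|s|}$ and
$$(L_\infty-pw_i^{p-1})\phi_i=\sum_jc_{ij}^\infty\chi Z^j.$$
Test with the $Z^l$. The Gram matrix $\int\chi\langle Z^jZ^l\rangle ds$ is invertible, so $c^\infty=0$. Lemma 4 and the orthogonality conditions then give $\phi_i=0$. By (2.2), $[h\phi]_{a+1}\to0$, so $[\phi]_a\to0$ by (2.1). This contradiction proves (3.4).

For fixed $n$, the map $\phi\mapsto L^{-1}(h\phi)$ is compact on $X$. Indeed, by (2.1) it is the norm limit of the maps $\phi\mapsto L^{-1}(1_{\{s<T\}}h\phi)$. These are compact by elliptic estimates on $\{s\le T\}$ and comparison with $e^{-as}$ on $\{s\geq T\}$. So (3.3) is a Fredholm system of index zero, and by (3.4) it is uniquely solvable.

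We seek $v=v^0+\phi$. This amounts to (3.3) with
$$g=e+\mathcal M(\phi),\qquad\mathcal M(\phi)=\mathcal N(v^0+\phi)-\mathcal N(v^0)-h\phi.$$
Let $\vartheta=\min\{1,(p-1)/2\}$. If $[\phi]_a,[\psi]_a\le r\le1$, Hölder continuity of $t\mapsto|t|^{q-2}$ on bounded sets gives
$$[\mathcal M(\phi)-\mathcal M(\psi)]_{a+1}\le Cr^\vartheta[\phi-\psi]_a.$$
The contraction principle in a ball of small fixed radius gives a solution with $[\phi]_a+|c|\le C[e]_{a+1}\to0$.

For fixed $n$, the weighted norms for nearby parameters are equivalent, and all data depend continuously on the parameters. So does the fixed point. ∎

## 4. Balance laws

Let $(v,\rho)$ be any approximate tower. Put
$$y_0=\mathcal Re^{-2as_1},\qquad y_i=(1+|\zeta_i|^2)^{-a}e^{-a\ell_i}\quad(1\le i<k).$$

**Proposition 8 (dilations).** For $0\le i<k$,
$$\mathcal D_i:=\frac1{2a^2C_0^2}\int_{m_i}^\infty\langle\rho v_s\rangle\,ds=(1+o(1))\,y_i-(k-i+o(1))\,b\eta.\tag{4.1}$$

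*Proof.* The function $\mathcal B[v,v]+\frac Kq\langle|v|^q\rangle$ tends to $0$ as $s\to\infty$. Its derivative is $-\langle\rho v_s\rangle-\frac{a\eta}qK\langle|v|^q\rangle$. Hence
$$\Big(\mathcal B[v,v]+\frac Kq\langle|v|^q\rangle\Big)(m_i)=\int_{m_i}^\infty\langle\rho v_s\rangle\,ds+\frac{a\eta}q\int_{m_i}^\infty K\langle|v|^q\rangle\,ds.\tag{4.2}$$
The nonlinear term on the left is $O(y_i^{q/2})$. So by (2.6) and (3.1), the left side is $2a^2C_0^2y_i(1+o(1))$.

By dominated convergence, the last integral tends to $k-i$ times
$$\frac1{|S|}\int_{\mathbb R^N}U_{1,0}^{p+1}=C_0^{p+1}\frac{\Gamma(N/2)^2}{2\Gamma(N)}=2a(p+1)C_0^2\,b.$$
This gives (4.1). ∎

Now let $\mu_\infty=0$, so that $\kappa=1+O(|\mu|)$ and $\beta=a+\frac34$. Put $r_i=e^{-m_i/\kappa}$, with $r_k=0$, and $\tilde\rho=\kappa^{a+2}|x|^{-a-2}\rho$. Then
$$-\Delta u-\mu|x|^{-2}u=|u|^{q-2}u+\tilde\rho.$$
Define
$$\mathcal T_i=-\frac{\delta_i}{|S|C_0^2}\int_{r_i<|x|<r_{i-1}}\tilde\rho\,\nabla u\quad(i<k),\qquad\mathcal T_k=-\frac{\delta_k}{|S|C_0^2}\int_{|x|<r_0}\tilde\rho\,\nabla u.$$
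The last integral covers the whole tower, so the forces between bubbles cancel in it exactly.

**Proposition 9 (translations).** Suppose $\mu_\infty=0$ and $y_i=O(\varepsilon)$ for $0\le i<k$. Then
$$\mathcal T_i=\mu F(\zeta_i)-4a^2y_i\frac{\zeta_i}{1+|\zeta_i|^2}+o(\varepsilon+|\mu|)\qquad(1\le i<k),\tag{4.3}$$
$$\mathcal T_k=\mu\big(F(\zeta_k)+o(1)\big)+a\,y_0\,\delta_k\big(\nabla\log R(0)+o(1)\big).\tag{4.4}$$

*Proof.* The tensor
$$\Theta=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2-\frac{\mu u^2}{2|x|^2}-\frac{|u|^q}q\Big)\mathrm{Id}$$
satisfies $\operatorname{div}\Theta=-\tilde\rho\nabla u-\mu u^2x|x|^{-4}$ away from $0$. Put $P(r)=r^{N-1}\langle\Theta(r\theta)\theta\rangle$. The divergence theorem gives
$$-\frac1{|S|}\int_{r_i<|x|<r_{i-1}}\tilde\rho\nabla u=P(r_{i-1})-P(r_i)+\mu I_i,\tag{4.5}$$
where
$$I_i=\kappa^{2a-1}\int_{m_{i-1}}^{m_i}e^{s/\kappa}\langle v^2\theta\rangle\,ds.$$
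For $i=k$, Steps 1 and 2 justify this identity with $P(r_k)=0$.

*Step 1: the Hardy term.* Since $\langle\bar v^2\theta\rangle=0$, (2.4) gives $|\langle v^2\theta\rangle|\le Ce^{-(a+\beta)d}$ for $s\ge s_1$. Here $a+\beta\ge\frac74$. For $s\le s_i$ we need only the boundedness of $v$. Thus on $(m_{i-1},m_i)$,
$$e^{(s-s_i)/\kappa}|\langle v^2\theta\rangle|\le Ce^{-|s-s_i|/2}.$$
Dominated convergence gives
$$\delta_iI_i=\int_{\mathbb R}e^s\langle w_i^2\theta\rangle\,ds+o(1)=C_0^2F(\zeta_i)+o(1).\tag{4.6}$$

*Step 2: a formula for $P$.* Writing $u=\bar u(r)+u^\perp$ and expanding, we get
$$\big\langle u_r\nabla u-\tfrac12|\nabla u|^2\theta\big\rangle=\bar u'(r)\langle\nabla u\rangle+O\big(\langle|\nabla u^\perp|^2\rangle\big).\tag{4.7}$$
Let $\omega(s)=\langle v\theta\rangle$. Since $\langle\nabla_\theta v\rangle=(N-1)\omega$,
$$\bar u'=-\kappa^ar^{-a-1}(a\bar v+\kappa\bar v'),\qquad\langle\nabla u\rangle=\kappa^ar^{-a-1}\big((a+1)\omega-\kappa\omega'\big).\tag{4.8}$$
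Use (2.4), $\kappa=1+O(|\mu|)$ and $qa\ge2\beta$. For $s\ge s_1$ we obtain
$$rP(r)=-(a\bar v+\bar v')\big((a+1)\omega-\omega'\big)+O\big(e^{-2\beta d}+|\mu|e^{-(a+\beta)d}\big).\tag{4.9}$$
In particular $|P|\le Ce^{s/\kappa-(a+\beta)d}$. So $P(r)\to0$ as $r\to0$, for fixed large $n$.

*Step 3: the flux between two bubbles.* Fix $1\le i<k$ and write $\ell=\ell_i$. By (2.5) and (3.1),
$$(a\bar v+\bar v')(m_i)=2a\big(\sigma_{i+1}C_0+o(1)\big)e^{-a\ell/2}.$$
Multiplying the equation by $\theta$ and averaging gives, for $s\ge s_1$,
$$-\omega''+(a+1)^2\omega=O\big(e^{-(a+3/2)d}+|\mu|e^{-\beta d}\big).$$
Hence $W(s)=e^{(a+1)(s-s_i)}((a+1)\omega-\omega')$ satisfies
$$|W'|\le C\big(e^{-(s-s_i)/2}+|\mu|e^{(s-s_i)/4}\big)\quad\text{on }[s_i,m_i].$$
For fixed $T$, (4.8) applied to $U_{1,\zeta_i}$ shows that
$$W(s_i+T)=\sigma_i\langle\nabla U_{1,\zeta_i}(e^{-T}\theta)\rangle+o(1).$$
As $T\to\infty$, this average tends to $\nabla U_{1,\zeta_i}(0)$. Therefore
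$$W(m_i)=2a\sigma_iC_0\frac{\zeta_i}{(1+|\zeta_i|^2)^{a+1}}+o(1)+O(|\mu|e^{\ell/8}).$$

Multiply (4.9) at $s=m_i$ by
$$\delta_i/r_i=e^{\ell/(2\kappa)}=e^{\ell/2}\big(1+O(|\mu|e^{\ell/8})\big).$$
The two remainders in (4.9) become
$$O(e^{\ell/(2\kappa)-\beta\ell})=o(e^{-a\ell}),\qquad O\big(|\mu|e^{(1/\kappa-a-\beta)\ell/2}\big)=o(|\mu|).$$
The errors in the product term are $o(e^{-a\ell})+O(|\mu|e^{\ell/4-a\ell})$. Since $a\ge\frac12$ and $e^{-a\ell}=O(\varepsilon)$, we conclude that
$$\delta_iP(r_i)=4a^2C_0^2\,y_i\frac{\zeta_i}{1+|\zeta_i|^2}+o(\varepsilon+|\mu|).\tag{4.10}$$

*Step 4: the outer flux.* By Lemma 5, $e^{as_1}u\to C_0G(\cdot,0)$ in $C^1$ near $|x|=e^{-m_0}$. For the harmonic function $G=G(\cdot,0)$, the flux $r^{N-1}\langle G_r\nabla G-\frac12|\nabla G|^2\theta\rangle$ is independent of $r$. Letting $r\to0$ in (4.7) shows that it equals $2a\nabla_xH(0,0)=a\nabla R(0)$. Thus
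$$P(r_0)=aC_0^2\,y_0\big(\nabla\log R(0)+o(1)\big).\tag{4.11}$$

Since $\delta_1\to0$ and $\delta_i/\delta_{i-1}\to0$, (4.10) and (4.11) give $\delta_iP(r_{i-1})=o(\varepsilon+|\mu|)$. Now (4.3) follows from (4.5), (4.6) and (4.10).

Summing (4.5) over $i$ gives the exact identity
$$C_0^2\mathcal T_k=\delta_kP(r_0)+\mu\delta_k\sum_{i=1}^kI_i.$$
Together with (4.6) and (4.11), this proves (4.4). ∎

## 5. Proofs of the theorems

We first record the size of the last term in (4.4). Suppose $\mu_\infty=0$ and all $y_i$ are comparable to $\varepsilon$. By definition,
$$\delta_k^{2a\kappa}=\frac{y_0}{R(0)}\prod_{i=1}^{k-1}y_i^2(1+|\zeta_i|^2)^{2a}.\tag{5.1}$$
So $\delta_k^\kappa$ is comparable to $\varepsilon^{\alpha_k-1}$. Fix $\alpha'\in(1,\alpha_k)$ and split the sequence into two regimes.

* **Regime I:** $|\mu|\ge\varepsilon^{\alpha'}$. Then $y_0\delta_k=\varepsilon^{\alpha_k+o(1)}=o(|\mu|)$.
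* **Regime II:** $|\mu|<\varepsilon^{\alpha'}$. Then $\mu=o(\varepsilon)$ and $\delta_k\sim\delta_k^\kappa$, so $y_0\delta_k$ is comparable to $\varepsilon^{\alpha_k}$.

In Regime II, suppose that $|y_i/(b\eta)-(k-i)|\le\nu$ and $|\zeta_i|\le\nu$ for all $i<k$, with $\nu$ small. Then (4.4) and (5.1) give
$$\mathcal T_k=\mu\big(F(\zeta_k)+o(1)\big)+\varepsilon^{\alpha_k}\big(E_k+O(\nu)+o(1)\big).\tag{5.2}$$
The constant in $O(\nu)$ does not depend on $\zeta_k$.

### Proof of Theorem 1

Proposition 6 gives part 4. It also gives $\eta\to0$, which is part 1. Since $\rho=0$, (4.1) yields $y_i\sim(k-i)b\eta$, which is part 2.

Part 3 is trivial unless $\mu_\infty=0$. Suppose that $|\mu|/\varepsilon^{\alpha_k}\to\Lambda<\infty$ along a subsequence. Then we are in Regime II. As the $\zeta_i$ are bounded, (4.3) with $\mathcal T_i=0$ forces $\zeta_i\to0$ for $i<k$. So (5.2) holds for every small $\nu>0$, and
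$$\mu\varepsilon^{-\alpha_k}F(\zeta_k)\to-E_k.$$
Hence $\Lambda f_*\ge|E_k|$, that is, $\Lambda\ge\Lambda_k$.

If $|\mu|/\varepsilon^{\alpha_k}\to\infty$, then $y_0\delta_k=o(|\mu|)$ in both regimes. So (4.4) gives $F(\zeta_k)\to0$, and therefore $\zeta_k\to0$. ∎

### Proof of Theorem 2

**Reduction.** By (1.2), $\eta\to0$. We use the parameters
$$t_i=\frac{y_i}{b\eta}\in[k-i-\nu,\;k-i+\nu],\qquad0\le i<k,$$
where $0<\nu\le\frac12$. If $\mu_\infty=0$, we also let $\zeta_1,\dots,\zeta_k$ range over fixed closed balls centred at $0$. These parameters determine a configuration with $s_k=O(|\log\eta|)$, so Proposition 7 applies. The functions $\mathcal D_i$ and $\mathcal T_i$ are continuous in the parameters.

Suppose that all $\mathcal D_i$ vanish and, if $\mu_\infty=0$, that all $\mathcal T_i$ vanish too. Then on each slab $|s-s_i|<1$, the function $\rho=\sum_jc_{ij}Y_{ij}$ is orthogonal to $v_s$ in $L^2(ds\,d\theta)$. If $\mu_\infty=0$, it is also orthogonal to $\delta_i|x|^a\partial_{x_l}u$ for $1\le l\le N$.

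After translation by $s_i$, these test functions converge uniformly to $\sigma_iZ^l$, $l\in J$. The limiting Gram matrix is invertible, so $c=0$ for large $n$. By Proposition 6 we have a $k$-tower. It therefore suffices to find a common zero.

We use the following fact. Consider a continuous vector field on a product of balls, with one component for each factor. Suppose each component points strictly outward on the whole corresponding boundary face, or strictly inward on the whole face. Then the Brouwer degree is $\pm1$, by a linear homotopy.

By (4.1),
$$\mathcal D_i/(b\eta)=t_i-(k-i)+o(1),$$
which points outward on the $t_i$-faces. This proves existence when $\mu_\infty\ne0$. Now let $\mu_\infty=0$.

**Existence in Regime I.** Take $\nu=\frac12$ and $|\zeta_k|\le1$. Then $\mathcal T_k/\mu=F(\zeta_k)+o(1)$ points outward on $|\zeta_k|=1$. For $i<k$ and $|\zeta_i|=\tau$, (4.3) gives
$$\mathcal T_i\cdot\zeta_i=\mu\tau f(\tau)-4a^2b\,t_i\,\varepsilon\frac{\tau^2}{1+\tau^2}+o(\varepsilon+|\mu|),\qquad\tfrac12\le t_i\le k.$$
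Let $\lambda_0=4a^2bk/f(1)$.

* For those $n$ with $\mu\ge\lambda_0\varepsilon$, take the balls $|\zeta_i|\le1$. On their boundaries $\mathcal T_i\cdot\zeta_i\ge c(\varepsilon+|\mu|)$, with $c>0$.
* For those $n$ with $\mu<\lambda_0\varepsilon$, fix $\tau\ge1$ with $\lambda_0\tau f(\tau)\le a^2b/2$ and take the balls $|\zeta_i|\le\tau$. On their boundaries $\mathcal T_i\cdot\zeta_i\le-c(\varepsilon+|\mu|)$, for either sign of $\mu$.

In both cases the degree is $\pm1$, so there is a zero.

**Existence in Regime II.** Take $|\zeta_i|\le\nu$ for $i<k$, and $|\zeta_k|\le\tau_*$. Since $\mu=o(\varepsilon)$, (4.3) shows that $\mathcal T_i$ points inward on $|\zeta_i|=\nu$ for $i<k$.

By (1.2), $\varepsilon^{\alpha_k}/|\mu|$ is bounded and $\limsup|E_k|\varepsilon^{\alpha_k}/|\mu|<f_*$. So for small fixed $\nu$ and large $n$, (5.2) gives
$$\mu^{-1}\mathcal T_k\cdot\zeta_k\ge c>0\tag{5.3}$$
whenever $|\zeta_k|$ lies in a fixed small neighbourhood of $\tau_*$. The degree is again $\pm1$. This completes the proof of existence.

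**A second tower.** Suppose $E_k\ne0$ and $\mu=O(\varepsilon^{\alpha_k})$. Then we are in Regime II. Since $f(\tau)\to0$ as $\tau\to\infty$, (5.2) lets us choose $\nu$ small and $M>\tau_*$ large so that
$$\mathcal T_k\cdot E_k>0\quad\text{on }|\zeta_k|=M.$$
On the larger product with $|\zeta_k|\le M$, deform $\mathcal T_k$ linearly to the constant $E_k$. No zero appears on the boundary, and the final field has no zero. So the degree on the larger product is $0$. By additivity there is a second zero, with $\tau_*<|\zeta_k|<M$.

By (5.3), the two values of $\zeta_k$ stay a fixed distance apart. The two values of $s_k$ differ by $O(1)$. A function $w_\zeta(\cdot-s_0,\cdot)$ determines both $s_0$ and $\zeta$. So the innermost local limits of the two solutions differ along every subsequence, and the solutions are distinct for large $n$.

**Uniqueness.** Let $\mu_\infty\ne0$, and suppose that two $k$-towers satisfy $v\ne\tilde v$ along a subsequence. Part 2 of Theorem 1 gives $s_i-\tilde s_i\to0$. So both are approximate towers for the same configuration, with $\rho=0$ and with $y_i$ comparable to $\eta$.

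Put $\phi=(v-\tilde v)/[v-\tilde v]_a$. Then $L\phi=h\phi$, where $|h|\le Ce^{-3d/2}$ and $h$ has local limits $pw_0^{p-1}$. Along a subsequence $\phi$ is tame. By Lemma 4 its local limits are $\phi_i=c_i\sigma_iw_0'$ for some constants $c_i$. Hence $\phi_i^\pm=\mp aC_0\sigma_ic_i$.

Subtract the identities (4.2) for $v$ and $\tilde v$, and divide by $[v-\tilde v]_a$. The quotient $(|v|^q-|\tilde v|^q)/[v-\tilde v]_a$ is $O(e^{-qad})$. Its local limits $(p+1)c_iw_0^pw_0'$ have integral zero. Therefore
$$\mathcal B[\phi,v+\tilde v](m_i)=o(\eta)\qquad(0\le i<k).$$
On the other hand, (2.6) gives
$$\mathcal B[\phi,v+\tilde v](m_0)=4a^3C_0^2\,y_0\,(c_1+o(1)),$$
$$\mathcal B[\phi,v+\tilde v](m_i)=2a^3C_0^2\,y_i\,(c_{i+1}-c_i+o(1))\qquad(1\le i<k).$$
So all $c_i$ vanish. Then (2.2) and (2.1) give $[\phi]_a\to0$, which contradicts $[\phi]_a=1$. ∎
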